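\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue,breaklinks=true}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\mipo}{\operatorname{MiPo}}
\newcommand{\LKThe}{L_{K,\theta}}
\newcommand{\TKvs}{T_{K\text{-vs}}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ur}{\underline{r}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
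\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{subclaim}{Claim}[theorem]

\title{Reducts of generic vector space endomorphisms:\\ a short proof by splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $T$ be a model-complete theory with an infinite $\varnothing$-definable $K$-vector space, and let $T^C_\theta$ be its expansion by an endomorphism $\theta$ obeying a kernel configuration $C$. For an existentially closed $(\mathcal{M},\theta)\models T^C_\theta$ and a non-constant $\zeta\in K[X]$, Chini determined exactly when $(\mathcal{M},\zeta[\theta])$ is an existentially closed model of some $T^{C'}_\theta$. We give a short, self-contained proof of this theorem in full generality. The proof uses no axiomatization of existentially closed models. It rests on a divisibility property of $K[X]$-modules that makes finitely generated extensions split. The same lemmas yield Chini's theorems on the reducts to a kernel or an image and on definable endomorphisms.
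\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the generic vector space endomorphisms studied by Chini in \cite{Chi25}, \cite{Chi25b} and \cite{Chi26}. Our aim is a simpler proof of the main results of \cite{Chi26}, above all the criterion for a polynomial in a generic endomorphism to be generic again.

We first describe the setting. Fix a model-complete theory $T$ that defines an infinite $K$-vector space $\VV$ without parameters. A kernel configuration $C$ assigns a value $C(f)\in\NN\cup\{\infty\}$ to each monic irreducible $f\in K[X]$, and is either algebraic or transcendental. The theory $T^C_\theta$ adds to $T$ an endomorphism $\theta$ of $\VV$ for which the kernels of the powers of $f[\theta]$ stop growing by the exponent $C(f)$. For algebraic $C$, it also requires $\prod_f f^{C(f)}$ to vanish at $\theta$.

Given a non-constant $\zeta\in K[X]$ and an irreducible factor $g$ of $f\circ\zeta$, write $\mf_g$ for the multiplicity of this factor. Let $C_\zeta$ be the configuration of the same kind as $C$ with $C_\zeta(f)=\max_{g\mid f\circ\zeta}\lceil C(g)/\mf_g\rceil$. The criterion, which is Theorem 6.5 in \cite{Chi26}, reads as follows.

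\begin{theoremi}[Theorem \ref{thm_main}]\label{intro_main}
Let $(\mm,\theta)\models T^C_\theta$ be existentially closed, let $\zeta\in K[X]\setminus K$, and let $C'$ be a kernel configuration. Then $(\mm,\zeta[\theta])$ is an existentially closed model of $T^{C'}_\theta$ exactly when $C'=C_\zeta$ and
\begin{itemize}
\item[$(\triangle)$] $C(g)\in\{0,\ \mf_g\cdot C_\zeta(f)\}$ for all monic irreducible $f,g$ with $C_\zeta(f)>1$ and $g\mid f\circ\zeta$.
\end{itemize}
\end{theoremi}

\noindent No model companion is assumed to exist. The case of an unconstrained endomorphism is Theorem 3 in \cite{Chi26}; see Corollary \ref{cor_constant}. It answers the vector space version of Question 5.16 in \cite{dEl25}.

The proof in \cite{Chi26}, the only earlier one we know of, depends on the characterization of existentially closed models by $C$-sequence-systems (Theorem 3.32 in \cite{Chi25}). It converts each sequence-system for $\zeta[\theta]$ into one for $\theta$, in three cases. It then rewrites the accompanying formula and checks that the result is bounded and forces no linear dependencies.

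We need neither the characterization nor the conversion. The $K[X]$-module $(\VV,\theta)$ has a divisibility property, and $(\triangle)$ says precisely that $(\VV,\zeta[\theta])$ inherits it. This property makes every finitely generated extension of $(\VV,\zeta[\theta])$ obeying $C_\zeta$ split. The complement involves no parameters from $\VV$, so it can be handled one cyclic summand at a time. The only outside tools are compactness and the elementary theory of modules over $K[X]$.

The proof of Theorem \ref{intro_main} is complete by the end of Section \ref{sec_poly}. In the last two sections, we apply its lemmas to the other two theorems announced in the introduction of \cite{Chi26}. The first of these combines Theorems 5.5 and 5.6 there.

\begin{theoremi}[Theorem \ref{thm_subspace}]\label{intro_subspace}
Let $(\mm,\theta)\models T^C_\theta$ be existentially closed, and let $P$ be the kernel or the image of a polynomial in $\theta$. If $\{0\}\neq P\neq\VV$, then $(\mm,P)$ is existentially closed among models of $T$ with a predicate for a subspace of $\VV$.
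\end{theoremi}

\noindent The second, Theorem 4.10 there, is about the model companion $\TKvs\theta^C$ for pure vector spaces and Chini's ring $R_C$ of definable endomorphisms. Our proof avoids the quantifier elimination of \cite{Chi25b}.

\begin{theoremi}[Theorem \ref{thm_hom}]\label{intro_hom}
In $\TKvs\theta^C$, each $\varnothing$-definable homomorphism between $\varnothing$-definable subgroups of powers of $\VV$ is given by a matrix over $R_C$. In particular, $R_C$ contains all $\varnothing$-definable endomorphisms of $\VV$.
\end{theoremi}

\noindent All three statements are Chini's, and several ingredients of our proofs also have earlier sources. Chatzidakis and Hrushovski showed that the powers of a generic field automorphism are generic by extending a given automorphism to one that has a suitable root; see (1.12) in \cite{CH99}. The same strategy was used by d'Elb\'ee for multiplicative endomorphisms (Proposition 5.15 in \cite{dEl25}) and by Kowalski and U\u{g}urlu Kowalski for stable structures (Theorem 2.6 in \cite{KU26}). We follow it, and obtain the root from a splitting. The splitting argument is the classical one for a pure subgroup whose quotient is a direct sum of cyclic groups (Theorem 5 in \cite{Kap54}), and the connection between existentially closed modules and injectivity goes back to Eklof and Sabbagh \cite{ES71}. For the necessity of $(\triangle)$, we use the same obstruction as \cite{Chi26}.

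\section{Preliminaries}

This section fixes notation and restates the definitions of \cite{Chi25} in terms of modules.

\subsection{The setting}

Throughout, $K$ is a field and $T$ is a model-complete $L$-theory with a fixed infinite $\varnothing$-definable $K$-vector space. We denote this space by $\VV$ in a model $\mm$, by $\VV'$ in $\mm'$, and so on. The theory $T_\theta$, in the language $L_\theta=L\cup\{\theta\}$, extends $T$ by saying that $\theta$ is an endomorphism of $\VV$ and takes the value $0$ outside $\VV$. As in \cite{Chi25}, elements of $\VV$ are written as singletons even if they are tuples.

By a \textbf{module} we mean a $K[X]$-module. This is a structure in the language $\LKThe$ of vector spaces with an endomorphism, via $\rho v=\rho[\theta](v)$. By model completeness, $L$-formulas are existential modulo $T$. Hence existential $\LKThe$-formulas, interpreted in $\VV$, are existential $L_\theta$-formulas modulo $T_\theta$. Conversely, every existential $L_\theta(M)$-sentence is equivalent modulo $T_\theta$ to a finite disjunction of sentences
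\begin{equation}\label{eq_normal}
\exists\ux\,\uy\in\VV:\ \psi(\ux,\uy)\wedge\uy=\theta(\ux),\qquad\text{with $\psi$ an $L(M)$-formula.}
\end{equation}
To see this, introduce variables for the argument and the value of each occurrence of $\theta$, and distinguish whether the argument lies in $\VV$.

\subsection{Kernel configurations and $C$-modules}

The letters $f$ and $g$ always denote monic irreducible polynomials over $K$.

\begin{definition}
A \textbf{kernel configuration} $C$ is a function $f\mapsto C(f)\in\NN\cup\{\infty\}$ together with one of the labels \textbf{algebraic} and \textbf{transcendental}. The first label is allowed only if $0<\sum_f C(f)<\infty$, and then we put $\mipo(C):=\prod_f f^{C(f)}$. A module $U$ is a \textbf{$C$-module} if
\begin{enumerate}[(i)]
\item $C$ is algebraic and $\mipo(C)U=0$; or
\item $C$ is transcendental and $f^{C(f)}$ and $f^{C(f)+1}$ have the same kernel on $U$ whenever $C(f)<\infty$.
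\end{enumerate}
The theory $T^C_\theta$ extends $T_\theta$ by saying that $(\VV,\theta)$ is a $C$-module.
\end{definition}

\noindent For a module $U$, let $t(U)$ be its torsion submodule, and let $U_f$ consist of the elements killed by a power of $f$. The \textbf{order} of a torsion element is the monic generator of its annihilator. We use the following textbook facts freely.

\begin{fact}\label{fact_pid}
We have $t(U)=\bigoplus_f U_f$, and every polynomial prime to $f$ acts bijectively on $U_f$. Every finitely generated module is a finite direct sum of modules of the forms $K[X]$ and $K[X]/(f^k)$.
\end{fact}

\noindent Put $e_f(U):=\sup\{j\in\NN: U\text{ has an element of order }f^j\}$. Then $U$ has elements of order $f^j$ for all finite $j\leq e_f(U)$. Moreover, $U$ is a $C$-module if and only if
\begin{equation}\label{eq_cmod}
e_f(U)\leq C(f)\text{ for all $f$,}\quad\text{and $U=t(U)$ if $C$ is algebraic.}
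\end{equation}
Submodules and direct sums of $C$-modules are clearly $C$-modules.

\section{Existentially closed models and their modules}

\subsection{Transfer from modules to models}

Since $T^C_\theta$ relates $\theta$ only to the linear structure of $\VV$, an $L$-condition and a module condition can be solved in different places, as long as a linear embedding matches the two solutions. The next lemma makes this precise. It is a variant of the Standard Construction (Lemma 2.18 in \cite{Chi25}).

\begin{lemma}\label{lem_transfer}
Let $(\mm,\theta)\models T^C_\theta$ be existentially closed, let $\mm'\succeq\mm$, and let $U$ be a $C$-module extending $(\VV,\theta)$. Let $W$ be a subspace with $\VV\subseteq W\subseteq\VV'$, and let $\iota\colon W\to U$ be a $K$-linear injection fixing $\VV$ pointwise. Suppose that
$$\mm'\models\psi(\uw)\quad\text{and}\quad U\models\chi(\iota(\uw))$$
for a tuple $\uw$ in $W$, an $L(M)$-formula $\psi$ and an existential $\LKThe(\VV)$-formula $\chi$. Then some tuple in $\VV$ satisfies $\psi\wedge\chi$ in $(\mm,\theta)$.
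\end{lemma}

\begin{proof}
As $\VV'$ is infinite, there is $\mm''\succeq\mm'$ with $\kappa:=|\VV''|>|U|+|K|$. Then $W$ has codimension $\kappa$ in $\VV''$, so $\iota^{-1}\colon\iota(W)\to W$ extends to a linear injection $U\to\VV''$. Identify $U$ with its image. A vector space complement of $U$ in $\VV''$ has dimension $\kappa$, so we can give it the module structure of a direct sum of $\kappa$ copies of $U$. This makes $\VV''$ a $C$-module $(\VV'',\theta'')$ extending $U$. Now $(\mm'',\theta'')$ is a model of $T^C_\theta$ that extends $(\mm,\theta)$ and in which $\uw$ satisfies $\psi\wedge\chi$. Existential closedness finishes the proof.
\end{proof}

\noindent Taking $\mm'=\mm$ and $\uw$ empty, we see that $(\VV,\theta)$ is existentially closed among $C$-modules.

\subsection{$C$-divisibility and splitting}

The following notion is a weakening of $C$-completeness (Definition 4.1 in \cite{Chi26}).

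\begin{definition}
A $C$-module $V$ is \textbf{$C$-divisible} if
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=3em]
\item $V=\rho V+t(V)$ for every non-zero $\rho\in K[X]$; and
\item for every $f$, each element of order $f^j$ with $0<j<C(f)$ lies in $fV$.
\end{enumerate}
\end{definition}

\noindent Finite direct sums of $C$-divisible modules are $C$-divisible. If $f^ku$ has order $f^j$ with $j\geq1$, then $u$ has order $f^{j+k}$. For an element $v$ of order $f^j\neq1$ in a $C$-divisible module $V$, we therefore have
\begin{equation}\label{eq_height}
v\in f^kV\quad\Longleftrightarrow\quad j+k\leq C(f).
\end{equation}
Here ``$\Rightarrow$'' follows from \eqref{eq_cmod}, and ``$\Leftarrow$'' follows by applying (D2) $k$ times.

The next lemma could be extracted from Theorem 4.3 in \cite{Chi26}. We prove it directly from the definition of existential closedness.

\begin{lemma}\label{lem_ec}
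Let $V$ be existentially closed among $C$-modules.
\begin{enumerate}[(i)]
\item We have $e_f(V)=C(f)$ for all $f$, and $C$ is algebraic if and only if a non-zero polynomial kills $V$.
\item The module $V$ is $C$-divisible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For finite $j\leq C(f)$, the $C$-module $V\oplus K[X]/(f^j)$ has an element of order $f^j$, hence so does $V$. If $C$ is transcendental and $\rho\neq0$, then the $C$-module $V\oplus K[X]$ has an element not killed by $\rho$, hence so does $V$. The rest holds in every $C$-module.

(ii) Fix $f$ and $v\in V$. We adjoin a solution of $fx=v$: let
$$U:=(V\oplus K[X])\,/\,K[X]\cdot(v,-f),$$
and let $x$ be the class of $(0,1)$. Then $V$ embeds in $U=V+K[X]x$, and $U/V\simeq K[X]/(f)$. So $U_g=V_g$ for $g\neq f$, and $U$ is torsion if $V$ is. Consequently, \emph{if $e_f(U)\leq C(f)$, then $U$ is a $C$-module, and hence $v\in fV$.}

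If $v$ has order $f^j$ with $j<C(f)$, then $f^{j+1}x=0$ and $U_f=V_f+K[X]x$. Thus $e_f(U)\leq C(f)$, which proves (D2).

For (D1), suppose that $v\notin fV$. Then $U_f\neq V_f$, so $U=V+U_f$ because $U/V$ is simple. Write $x=u+z$ with $u\in V$ and $z\in U_f$. Then $v-fu=fz$ lies in $t(V)$. Thus every $f$ acts surjectively on $V/t(V)$, and therefore so does every non-zero polynomial.
\end{proof}

\begin{lemma}\label{lem_split}
Let $V\subseteq W$ be $C$-modules. If $V$ is $C$-divisible and $W/V$ is finitely generated, then $V$ is a direct summand of $W$.
\end{lemma}

\begin{proof}
Decompose $W/V$ as in Fact \ref{fact_pid}. To define a section of $W\to W/V$, we lift the generator of each summand $K[X]$ arbitrarily, and we must lift the generator of each summand $K[X]/(f^k)$ to an element killed by $f^k$.

Start with any lift $w$. By (D1), we have $f^kw\in V=f^kV+t(V)=f^kV+V_f$. After subtracting an element of $V$ from $w$, we may assume that $f^kw\in V_f$. If $f^kw=0$, we are done. Otherwise, let $f^j$ be the order of $f^kw$. Then $w$ has order $f^{j+k}$, so $j+k\leq C(f)$, as $W$ is a $C$-module. By \eqref{eq_height}, there is $u\in V$ with $f^ku=f^kw$, and $w-u$ is the required lift.
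\end{proof}

\section{Passing from $\theta$ to $\zeta[\theta]$}\label{sec_poly}

\subsection{The criterion}

Fix $\zeta\in K[X]\setminus K$. Each $g$ divides $f\circ\zeta$ for exactly one $f$, namely the minimal polynomial over $K$ of the class of $\zeta$ in the field $K[X]/(g)$.

\begin{definition}[Definition 6.4 in \cite{Chi26}]
For $g\mid f\circ\zeta$, let $\mf_g\geq1$ be the multiplicity of $g$ in $f\circ\zeta$. Let $C_\zeta$ be the kernel configuration with the same label as $C$ and with
$$C_\zeta(f):=\max\nolimits_{g\mid f\circ\zeta}\lceil C(g)/\mf_g\rceil,\qquad\text{where }\lceil\infty/\mf_g\rceil=\infty.$$
\end{definition}

\noindent For a module $U$, let $U^\zeta$ be the same vector space with each $\rho$ acting as $\rho\circ\zeta$. Thus $(\VV,\theta)^\zeta=(\VV,\zeta[\theta])$.

\begin{lemma}\label{lem_restrict}
We have $(U^\zeta)_f=\bigoplus_{g\mid f\circ\zeta}U_g$, and $f\circ\zeta$ acts on the summand $U_g$ as $g^{\mf_g}$ times a module automorphism. Hence $t(U^\zeta)=t(U)$ and $e_f(U^\zeta)=\max_{g\mid f\circ\zeta}\lceil e_g(U)/\mf_g\rceil$.
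\end{lemma}

\begin{proof}
The set $(U^\zeta)_f$ consists of the elements of $U$ killed by a power of $f\circ\zeta$, and $(f\circ\zeta)/g^{\mf_g}$ is prime to $g$. So the first sentence follows from Fact \ref{fact_pid}. Summing over $f$ gives $t(U^\zeta)=t(U)$. Finally, $(f\circ\zeta)^n$ kills $U_g$ if and only if $\mf_g n\geq e_g(U)$.
\end{proof}

\begin{theorem}\label{thm_main}
Let $(\mm,\theta)\models T^C_\theta$ be existentially closed, and put $V:=(\VV,\theta)$. For a kernel configuration $C'$, the following are equivalent:
\begin{enumerate}[(i)]
\item $(\mm,\zeta[\theta])$ is an existentially closed model of $T^{C'}_\theta$.
\item $C'=C_\zeta$, and $V^\zeta$ is $C_\zeta$-divisible.
\item $C'=C_\zeta$, and condition $(\triangle)$ of Theorem \ref{intro_main} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem_transfer}, we may apply Lemma \ref{lem_ec} to $V$. So $V$ is $C$-divisible and $e_g(V)=C(g)$ for all $g$. By Lemma \ref{lem_restrict} and \eqref{eq_cmod}, $V^\zeta$ is a $C_\zeta$-module with
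\begin{equation}\label{eq_exp}
e_f(V^\zeta)=C_\zeta(f)\quad\text{for all }f.
\end{equation}

\medskip\noindent
(i) $\Rightarrow$ (ii). Now Lemma \ref{lem_ec} also applies to $V^\zeta$ and $C'$. Hence $V^\zeta$ is $C'$-divisible, and $C'(f)=C_\zeta(f)$ for all $f$ by \eqref{eq_exp}. The labels agree by Lemma \ref{lem_ec}(i). Indeed, if $C$ is algebraic, then $\mipo(C_\zeta)$ kills $V^\zeta$, so $C'$ is algebraic. If $C'$ is algebraic, then $\mipo(C')\circ\zeta$ kills $V$, so $C$ is algebraic.

\medskip\noindent
(ii) $\Leftrightarrow$ (iii). Condition (D1) always holds for $V^\zeta$, since $V=(\rho\circ\zeta)V+t(V)$ for $\rho\neq0$. Fix $f$ and put $n:=C_\zeta(f)$. Condition (D2) for $V^\zeta$ at $f$ says that the kernel of $(f\circ\zeta)^k$ on $V$ is contained in $(f\circ\zeta)V$ for all integers $0<k<n$. This is vacuous if $n\leq1$, so assume $2\leq n\leq\infty$.

By Lemma \ref{lem_restrict}, the condition can be tested separately on each $V_g$ with $g\mid f\circ\zeta$. Put $m:=\mf_g$ and $c:=C(g)$, so that $c\leq mn$. On $V_g$, the condition says that each element of order $g^j$ with $1\leq j\leq m(n-1)$ lies in $g^mV$. By \eqref{eq_height} and $e_g(V)=c$, this amounts to
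$$j+m\leq c\quad\text{for all integers $j$ with }1\leq j\leq\min\{c,\ m(n-1)\}.$$
This holds if $c=0$ or $c=mn$. If $0<c<mn$, it fails for $j=\max\{1,\ c-m+1\}$. So $V^\zeta$ satisfies (D2) exactly when $(\triangle)$ holds.

\medskip\noindent
(ii) $\Rightarrow$ (i). Let $(\mm',\theta')\models T^{C_\zeta}_\theta$ extend $(\mm,\zeta[\theta])$ and satisfy a sentence of the form \eqref{eq_normal}, say $\mm'\models\psi(\ua,\theta'(\ua))$. Let $W$ be the submodule of $(\VV',\theta')$ generated by $\VV$ and $\ua$. By Lemma \ref{lem_split} and Fact \ref{fact_pid},
$$W=V^\zeta\oplus N_1\oplus\dots\oplus N_s,$$
where each $N_i$ is a $C_\zeta$-module of the form $K[X]/(f^k)$ or $K[X]$. Each $N_i$ embeds in $U_i^\zeta$ for some $C$-module $U_i$:
\begin{enumerate}[(a)]
\item If $N_i\simeq K[X]/(f^k)$, then $k\leq C_\zeta(f)$, so $V^\zeta$ has an element of order $f^k$ by \eqref{eq_exp}. Take $U_i:=V$.
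\item If $N_i\simeq K[X]$, then $C_\zeta$ and $C$ are transcendental. Take $U_i:=K[X]$, with the embedding $\rho\mapsto\rho\circ\zeta$.
\end{enumerate}
Put $U:=V\oplus U_1\oplus\dots\oplus U_s$. We obtain a module embedding $\iota\colon W\to U^\zeta$ fixing $\VV$ pointwise, and so $\iota(\theta'(\ua))=\zeta\cdot\iota(\ua)$ in $U$. Apply Lemma \ref{lem_transfer} to the tuple $(\ua,\theta'(\ua))$, with $\chi(\ux,\uy)$ being $\uy=\zeta[\theta](\ux)$. It gives a solution of $\psi(\ux,\uy)\wedge\uy=\zeta[\theta](\ux)$ in $\VV$. Thus our sentence holds in $(\mm,\zeta[\theta])$.
\end{proof}

\subsection{A consequence}

\begin{corollary}\label{cor_constant}
Let $C$ be transcendental and constant, with value $0$, $1$ or $\infty$. If $(\mm,\theta)$ is an existentially closed model of $T^C_\theta$, then so is $(\mm,\zeta[\theta])$. In particular, this holds for the theory $T_\theta$, which corresponds to the value $\infty$.
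\end{corollary}

\begin{proof}
In all three cases, $C_\zeta=C$. Condition $(\triangle)$ is vacuous in the first two, and it holds in the third because $\mf_g\cdot\infty=\infty$.
\end{proof}

\section{Passing from $\theta$ to a kernel or an image}

Let $T_P$ be the expansion of $T$ by a predicate $P$ for a subspace of $\VV$. This theory is called $T_V$ in \cite{Chi26}.

\begin{theorem}\label{thm_subspace}
Let $(\mm,\theta)\models T^C_\theta$ be existentially closed, let $\rho\in K[X]$, and let $P$ be $\Ker(\rho[\theta])$ or $\Image(\rho[\theta])$. If $\{0\}\neq P\neq\VV$, then $(\mm,P)$ is an existentially closed model of $T_P$.
\end{theorem}

\begin{proof}
Let $(\mm',P')\models T_P$ extend $(\mm,P)$. As for \eqref{eq_normal}, it suffices to consider a tuple $\uw$ in $\VV'$ that satisfies an $L(M)$-formula $\psi(\ux)$ and some conditions $x_i\in P$ or $x_i\notin P$, and to find such a tuple in $\VV$.

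Let $W$ be the $K$-span of $\VV$ and $\uw$. Since $P'\cap\VV=P$, there are a basis $b_1,\dots,b_s$ of $W$ over $\VV$ and $r\leq s$ with $P'\cap W=P\oplus Kb_1\oplus\dots\oplus Kb_r$. Pick $a_1,\dots,a_r\in P\setminus\{0\}$ and $a_{r+1},\dots,a_s\in\VV\setminus P$, allowing repetitions. Put $U:=(\VV,\theta)^{s+1}$, identify $\VV$ with the first summand, and define a linear injection $\iota\colon W\to U$ by
$$\iota(v+\lambda_1b_1+\dots+\lambda_sb_s):=(v,\lambda_1a_1,\dots,\lambda_sa_s).$$
The kernel, respectively the image, of $\rho$ on $U$ is $P^{s+1}$, and $\iota^{-1}(P^{s+1})=P'\cap W$. So $\iota(\uw)$ satisfies the given conditions in $U$, with the predicate read as this kernel or image. Lemma \ref{lem_transfer} now gives the desired tuple, provided that the conditions are existential.

The only condition that needs attention is $x\notin\Image(\rho[\theta])$. Let $u\in U\setminus\rho U$. If $\rho y=u$ in a $C$-module extending $U$, then the $C$-divisible module $U$ is a direct summand of $U+K[X]y$ by Lemma \ref{lem_split}. Projecting to $U$ gives $u\in\rho U$, which is false. By compactness, applied to the diagram of $U$, the element $u$ therefore satisfies in $U$ an existential $\LKThe$-formula that implies $x\notin\Image(\rho[\theta])$ in all $C$-modules. We use this formula in place of the condition.
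\end{proof}

\section{Definable homomorphisms for $T=\TKvs$}

Let $T$ be the theory $\TKvs$ of infinite $K$-vector spaces. Then $T^C_\theta$ has a model companion $\TKvs\theta^C$ (Theorem 3.39 in \cite{Chi25}). We use only its existence, which the statement of Theorem \ref{intro_hom} presupposes. As $T^C_\theta$ is inductive, the models of $\TKvs\theta^C$ are the infinite modules that are existentially closed among $C$-modules. Any two of them embed in their direct sum, and hence in a third, so $\TKvs\theta^C$ is complete.

Let $V$ be a model, and let $n:=C(f)$ be finite. By (D1) and $f^nV_f=0$, we have $V=f^nV\oplus V_f$, and $f$ acts bijectively on $f^nV$. The \textbf{pseudo-inverse} $f[\theta]^{-1}$ is the $\varnothing$-definable endomorphism that inverts $f$ on $f^nV$ and vanishes on $V_f$. The ring $R_C$ is generated by these maps and the maps $\rho[\theta]$. (The further generators listed in \cite{Chi25} are products of these.)

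\begin{lemma}\label{lem_power}
If $V\models\TKvs\theta^C$ and $D$ is $C$-divisible, then $V\oplus D\models\TKvs\theta^C$. In particular, $V^q\models\TKvs\theta^C$ for all $q\geq1$.
\end{lemma}

\begin{proof}
Consider a finite system of $K[X]$-linear equations and inequations over $V\oplus D$ with a solution in a larger $C$-module. By Lemma \ref{lem_split}, we may take that module to be $V\oplus D\oplus N$. Keep the $D$-coordinates of the solution. The remaining coordinates solve, in $V\oplus N$, the $V$-components of the equations and of those inequations that the $D$-coordinates do not already ensure. We can replace them by a solution in $V$.
\end{proof}

\noindent In the next proof, we obtain the claim directly, where \cite{Chi26} cites \cite{Chi25b}. The concluding direct sum argument is Chini's; see Lemma 4.7 and Theorem 4.10 in \cite{Chi26}.

\begin{theorem}\label{thm_hom}
In $\TKvs\theta^C$, let $G\leq\VV^m$ and $H\leq\VV^l$ be $\varnothing$-definable subgroups, and let $h\colon G\to H$ be a $\varnothing$-definable homomorphism. Then $h$ is given by a matrix over $R_C$.
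\end{theorem}

\begin{proof}
Working one coordinate at a time, we may assume that $H=\VV$.

\begin{subclaim}
For every model $V$ and every $\ua\in G(V)$, we have $h(\ua)\in A:=R_Ca_1+\dots+R_Ca_m$.
\end{subclaim}

\begin{proof}
The quotient $V/A$ is a $C$-module. This is clear for algebraic $C$. For transcendental $C$, if $n=C(f)$ is finite and $f^{n+1}v\in A$, then $f^nv=f[\theta]^{-1}(f^{n+1}v)\in A$. So $V\oplus V/A$ is contained in a model of $\TKvs\theta^C$. The embeddings $v\mapsto(v,0)$ and $v\mapsto(v,v+A)$ of $V$ into this model are elementary and agree on $\ua$. Hence they agree on $h(\ua)$, which means that $h(\ua)\in A$.
\end{proof}

\noindent By compactness, there are $\ur_1,\dots,\ur_q\in R_C^m$ such that, in every model, each $\ua\in G$ satisfies $h(\ua)=\ur_i\cdot\ua$ for some $i$. Fix a model $V$, and suppose that for each $i$ there is $\ua_i\in G(V)$ with $h(\ua_i)\neq\ur_i\cdot\ua_i$. The coordinate embeddings $\iota_i\colon V\to V^q$ are elementary by Lemma \ref{lem_power}. So $\ua:=\sum_i\iota_i(\ua_i)$ lies in $G(V^q)$, and for every $i$, the $i$-th coordinate of $h(\ua)-\ur_i\cdot\ua$ is $h(\ua_i)-\ur_i\cdot\ua_i\neq0$. This is a contradiction. Hence a single $\ur_i$ defines $h$ on $G(V)$, and by completeness it does so in every model.
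\end{proof}

\end{document}
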